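\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\V}{\mathcal V}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eqdist}{\stackrel{d}{=}}

\title{The total path length of split trees without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broutin and Holmgren [\textit{Ann. Appl. Probab.} \textbf{22} (2012)
1745--1777] proved a limit law for the total path length of a general random
split tree. We give a short, self-contained proof of their theorem. It needs no
renewal theory and no second term in the expansion of the mean, and it does not
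distinguish between lattice and nonlattice splits. Their place is taken by a
maximum principle for the expected cost of one insertion and by Bessel's
inequality. We also prove the convergence of the exponential moments, and say
exactly when their limits are finite.
\end{abstract}

\section{Introduction}

The split trees of Devroye \cite{De} are a common model for binary search
trees, $m$-ary search trees, quad trees and many other data structures. The
cost of building such a tree is measured by its total path length, the sum of
the depths of the $n$ items it stores. Broutin and Holmgren \cite{BH} showed
that this quantity, centered and divided by $n$, converges in distribution to
the solution of a fixed point equation.

The difficulty lies in the centering. The mean path length $a(n)$ has order
$n\ln n$, while the fluctuations have order $n$. The earlier proofs for general
split trees that we know of therefore begin by determining $a(n)$ up to $o(n)$,
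and this takes up most of \cite{BH}. We avoid this step. Write
$a(n)=\mu^{-1}n\ln n+nq(n)$, where $\mu$ is the mean entropy of a split. The
limit law only requires that $q$ take nearly the same value at the size of a
large tree and at the sizes of the subtrees of its root. This follows from two
short arguments. The first shows that $nq(n)$ has bounded increments. The second
shows that a bounded function which is asymptotically preserved \emph{on
average} by a random rescaling is also asymptotically preserved \emph{in mean
square}.

\paragraph{Plan of the paper.}
Section~\ref{sec:model} contains the model, the earlier work and the statement
of the limit law, Theorem~\ref{thm:main}. In Section~\ref{sec:contraction} we
reduce the limit law to the convergence of the toll function,
Theorem~\ref{thm:toll}. That reduction follows known lines and is given in
full. The new argument is the proof of Theorem~\ref{thm:toll} in
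Section~\ref{sec:average}. Section~\ref{sec:ext}, which is not needed for the
limit law, recovers the expansion of the mean as well.

\section{Split trees and path length: The model and the result}\label{sec:model}

Fix integers $b\ge2$ and $s,s_0,s_1\ge0$ with $s_0+bs_1\le s+1$. We exclude
$s=s_0=0$, where no node could store an item. Let $\V=(V_1,\dots,V_b)$ be a
random vector with $V_i\ge0$ and $\sum_iV_i=1$. Our only assumption on it is
\[
p:=\Prob(\exists i: V_i=1)<1.
\]
The nodes are the finite words $v$ over $\{1,\dots,b\}$. The root is
$\varnothing$, the depth of $v$ is its length $|v|$, and its children are
$v1,\dots,vb$. Independently of all other nodes, $v$ carries a copy
$\V_v=(V_{v,1},\dots,V_{v,b})$ of $\V$ and a sequence of \emph{trials}. Given
$\V_v$, the trials are independent and equal $i$ with probability $V_{v,i}$. We
take $\V_\varnothing=\V$.

The tree $T^n$ is described by the number $n_v$ of items in the subtree of each
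node $v$, starting from $n_\varnothing=n$. If $n_v\le s$, all these items stay
at $v$, and $n_{vi}=0$ for all $i$. If $n_v>s$, then $s_0$ items stay at $v$,
each child receives $s_1$, and the rest are directed by the first trials
at~$v$. Thus
\[
(n_{v1},\dots,n_{vb})\sim(s_1,\dots,s_1)+\operatorname{Mult}(n_v-s_0-bs_1;\V_v).
\]
This defines all the trees $T^n$ on one probability space. If $\mathcal F_k$ is
generated by the vectors and trials at depths less than $k$, then $n_v$ is
$\mathcal F_{|v|}$-measurable. The total path length and its mean are
\[
\Psi(T^n)=\sum_{v\ne\varnothing}n_v,\qquad a(n)=\E[\Psi(T^n)].
\]

\paragraph{Examples.}
The binary search tree has $b=2$, $s=s_0=1$, $s_1=0$ and $\V=(U,1-U)$, with $U$
uniform on $[0,1]$. A trie has $s=1$, $s_0=s_1=0$ and a deterministic $\V$.

\paragraph{First estimates.}
Let $\Delta\in(0,1]$ be the size-biased component of $\V$, defined by
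$\E[\varphi(\Delta)]=\E\sum_{i:V_i>0}V_i\varphi(V_i)$. Since $p<1$,
\begin{equation}\label{eq:delta}
\mu:=\E[-\ln\Delta]\in(0,\ln b],\qquad
\rho:=\E[\Delta]=\E\sum_iV_i^2<1,\qquad \E[1/\Delta]\le b.
\end{equation}
Throughout, $0\ln0=0$, and constants in $O(\cdot)$ depend only on the model. By
the formula for the binomial variance, the sizes $n_1,\dots,n_b$ of the
subtrees of the root satisfy
\begin{equation}\label{eq:lln}
\E|n_i/n-V_i|=O(n^{-1/2}).
\end{equation}
Next,
\begin{equation}\label{eq:theta}
\theta:=\sup_{n>s}\E\sum_i(n_i/n)^2<1.
\end{equation}
Indeed, these expectations tend to $\rho<1$, so it suffices that each of them
be less than $1$. The sum is less than $1$ unless one child receives all $n$
items. That is impossible if $s_0+s_1>0$. Otherwise $n\ge2$, and it has
probability $\E\sum_iV_i^n\le\rho$. Iterating \eqref{eq:theta} gives
\begin{equation}\label{eq:level}
\E\sum_{|v|=k}n_v^2\le\theta^kn^2 .
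\end{equation}
As $n_v\le n_v^2$, it follows that $a(n)<\infty$ and that almost surely only
finitely many $n_v$ are nonzero.

\paragraph{Background and previous work.}
For binary search trees the limit law is due to R\'egnier \cite{Re} and R\"osler
\cite{Ro91}. Neininger and R\"uschendorf \cite{NR} extended R\"osler's
contraction argument to split trees, assuming that
$a(n)=\mu^{-1}n\ln n+cn+o(n)$. Munsonius \cite{Mu}, using a Markov chain method
of Bruhn \cite{Br}, verified this assumption when the splitting distribution
has a density and has mass near $1$. Broutin and Holmgren \cite{BH} settled the
general case, in which $c$ may have to be replaced by a periodic function of
$\ln n$. They cut the tree into a top part and a fringe. The top is handled by
second-order renewal estimates and the fringe by an analysis of overshoots,
with additional arguments in the lattice case. More recently, Holmgren,
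Ischebeck and Janson \cite{HIJ} obtained such periodic asymptotics for the
means of additive functionals with small tolls, also by renewal theory.

We prove the main result of \cite{BH} (Theorem~2.1 there) in the following form.

\begin{theorem}\label{thm:main}
Suppose that $p<1$, and put
\[
X_n=\frac{\Psi(T^n)-a(n)}{n},\qquad C(\V)=1+\frac1\mu\sum_{i=1}^bV_i\ln V_i .
\]
\begin{enumerate}
\item[(a)] $X_n$ converges in $L^2$, hence in distribution, to a random variable
$X$. Its law is the only centered law of finite variance that solves
\begin{equation}\label{eq:fix}
X\eqdist\sum_{i=1}^bV_iX^{(i)}+C(\V),
\end{equation}
where the $X^{(i)}$ are copies of $X$, independent of each other and of $\V$.
\item[(b)] For every $\lambda\in\mathbb R$, we have
$\E[e^{\lambda X_n}]\to\E[e^{\lambda X}]$ in $(0,\infty]$. The limit is finite if
and only if $pe^\lambda<1$. In particular, it is finite for all $\lambda$ when
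$p=0$.
\end{enumerate}
\end{theorem}

\paragraph{Discussion and remarks about the statement.}
(i) The hypothesis $\Prob(C(\V)\ne0)>0$ of \cite{BH} is not needed. By
\eqref{eq:fix}, $\Var(X)=\E[C(\V)^2]/(1-\rho)$, so the hypothesis says precisely
that $X$ is nondegenerate.

(ii) In \cite{BH} the exponential moments are said to exist and converge for
all $\lambda$. Part (b) gives the convergence for all $\lambda$, but finiteness
needs a qualification. If $s_0+s_1>0$, the sizes decrease strictly along every
branch. Each $X_n$ is then bounded and has all exponential moments, although
their limit is infinite when $pe^\lambda\ge1$. Now let $s_0=s_1=0$ and $n>s$.
All the items stay together for $k$ steps with probability $\pi_n^k$, where
$\pi_n=\E\sum_iV_i^n>p$, and in that event $\Psi(T^n)\ge kn$. Hence
$\E[e^{\lambda X_n}]=\infty$ whenever $\pi_ne^\lambda>1$. So in this case the
moment is infinite for every $n>s$ if $pe^\lambda\ge1$, and by (b) it is finite
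for all large $n$ if $pe^\lambda<1$. Neither restriction can be removed.

(iii) The finiteness criterion for the limit $X$ is a special case of a theorem
of Alsmeyer and Dyszewski \cite[Section~3]{AD}, which we do not use. For $s_0>0$
and $\lambda$ near $0$, the convergence in (b) is also proved by Cai et al.\
\cite{CHJJS}.

\section{From the toll function to the limit law}\label{sec:contraction}

We have $a(n)=0$ for $n\le s$, and decomposing the tree at its root gives
\begin{equation}\label{eq:rec}
a(n)=n-s_0+\E\sum_ia(n_i),\qquad n>s.
\end{equation}
Therefore the \emph{toll function}
\[
C_n:=\frac1n\Bigl(n-s_0+\sum_ia(n_i)-a(n)\Bigr),\qquad n>s,
\]
has mean zero. So does $C(\V)$, by the definition of $\mu$. The next theorem,
proved in Section~\ref{sec:average}, is all we need to know about the average
path length.

\begin{theorem}\label{thm:toll}
There is a constant $K$ such that $|C_n|\le K$ for all $n>s$. Moreover,
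$\E|C_n-C(\V)|\to0$ as $n\to\infty$.
\end{theorem}

That such a statement suffices is the principle of the contraction method
\cite{Ro91,NR}, as is stressed in \cite[Section~3]{BH}. Instead of working with
a metric on laws, we compare $X_n$ term by term with the usual series solution
of \eqref{eq:fix} (see \cite[Section~2]{AD}, and \cite{BF} for an $L^2$ coupling
in the case of Quicksort). For (b) we adapt the quadratic exponential bound of
R\"osler \cite[Section~4]{Ro91}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $t_v=n_v-s_0+\sum_ia(n_{vi})-a(n_v)$ if $n_v>s$, and $t_v=0$ otherwise. When
we sum over the finite tree, all values of $a$ cancel except $-a(n)$. Thus
\[
X_n=\sum_{k\ge0}Y_{n,k},\qquad Y_{n,k}:=\frac1n\sum_{|v|=k}t_v .
\]
Given $\mathcal F_k$, the $t_v$ with $|v|=k$ are independent and centered, and
$|t_v|\le Kn_v$. So \eqref{eq:level} gives $\|Y_{n,k}\|_2\le K\theta^{k/2}$.

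Fix $v$. Given $n_v=j$, both $|t_v-jC(\V_v)|$ and $|n_{vi}-jV_{v,i}|$ have means
that depend only on $j$ and are $o(j)$, by Theorem~\ref{thm:toll} and
\eqref{eq:lln}. Since $n_v\le n$, this yields
\[
\E|t_v-n_vC(\V_v)|=o(n),\qquad \E|n_{vi}-n_vV_{v,i}|=o(n).
\]
Put $L_\varnothing=1$ and $L_{vi}=L_vV_{v,i}$. By induction on $|v|$, we get
$n_v/n\to L_v$ in $L^1$. Hence $t_v/n\to L_vC(\V_v)$ in $L^1$ and, by
boundedness, in $L^2$. So $Y_{n,k}\to Y_k:=\sum_{|v|=k}L_vC(\V_v)$ in $L^2$, and
$\|Y_k\|_2\le K\theta^{k/2}$ as well. The series $X:=\sum_kY_k$ therefore
converges in $L^2$, and by dominated convergence
\[
\|X_n-X\|_2\le\sum_{k\ge0}\|Y_{n,k}-Y_k\|_2\to0 .
\]

The limit $X$ is centered, and grouping its series according to the subtrees of
the root gives \eqref{eq:fix}. Let $X'$ be any centered solution of finite
variance. Iterating \eqref{eq:fix} gives
$X'\eqdist\sum_{j<k}Y_j+\sum_{|v|=k}L_vX'_v$, where the $X'_v$ are independent
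copies of $X'$, independent of the split vectors. The last sum has second
moment $\rho^k\Var(X')\to0$. Hence $X'\eqdist X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
On the event that $V_i=1$, the right side of \eqref{eq:fix} is $X^{(i)}+1$. So
if $\E[e^{\lambda X}]$ is finite, then
$\E[e^{\lambda X}]>pe^\lambda\E[e^{\lambda X}]$, the inequality being strict
because $p<1$. Thus $pe^\lambda\ge1$ forces $\E[e^{\lambda X}]=\infty$, and then
$\E[e^{\lambda X_n}]\to\infty$ by (a) and Fatou's lemma.

Now suppose that $pe^\lambda<1$. It is enough to show that
$\limsup_n\E[e^{\lambda X_n}]<\infty$ for all such $\lambda$. Applied to
$(1+\varepsilon)\lambda$, this bound makes $e^{\lambda X_n}$ uniformly
integrable for large $n$, and (b) follows from (a).

For $n>s$ let $G_n=1-\sum_i(n_i/n)^2\in[0,1]$, so that $\E[G_n]\ge1-\theta$. Put
$M_0=(K+1)^2/(1-\theta)$ and $\delta=1/M_0$. We claim that there are $M\ge M_0$
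and $j_0$ such that, for all $j>s$ and all $y$ between $0$ and $\lambda$,
\begin{equation}\label{eq:onestep}
\E\exp(yC_j-My^2G_j)\le1\qquad\text{if }|y|\le\delta\text{ or }j\ge j_0 .
\end{equation}
For $|y|\le\delta$ it suffices to treat $M=M_0$, since the left side is
nonincreasing in $M$. The exponent $z$ then satisfies $|z|\le(K+1)|y|\le1$.
Using $e^z\le1+z+z^2$, we bound the expectation by
$1-M_0y^2(1-\theta)+(K+1)^2y^2=1$. For $|y|>\delta$, replace $y^2$ by $\delta^2$
and use convexity in $y$. This bounds the expectation by
\[
\max_{x\in\{0,\lambda\}}\E\exp(xC_j-M\delta^2G_j)
\ \xrightarrow[j\to\infty]{}\
\max_{x\in\{0,\lambda\}}\E\exp\Bigl(xC(\V)-M\delta^2\Bigl(1-\sum_iV_i^2\Bigr)\Bigr),
\]
where we used Theorem~\ref{thm:toll}, \eqref{eq:lln} and bounded convergence. As
$M\to\infty$, the right side tends to $\max(p,pe^\lambda)<1$. Choosing first $M$
and then $j_0$ proves the claim.

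Let $n\ge|\lambda|j_0/\delta$, write $u=\lambda/n$, and define
\[
S_k=\exp\Bigl(u\sum_{|v|<k}t_v+Mu^2\sum_{|v|=k}n_v^2\Bigr).
\]
The ratio $S_{k+1}/S_k$ is the product over $|v|=k$ of
$\exp\bigl(ut_v-Mu^2(n_v^2-\sum_in_{vi}^2)\bigr)$. Given $\mathcal F_k$, these
factors are independent and have means at most $1$. This is clear if $n_v\le s$.
If $n_v=j>s$, it is \eqref{eq:onestep} with $y=uj$, because $j<j_0$ implies
$|y|\le\delta$. So $(S_k)$ is a positive supermartingale. It is eventually
equal to $e^{\lambda X_n}$, and Fatou's lemma gives
$\E[e^{\lambda X_n}]\le S_0=e^{M\lambda^2}$.
\end{proof}

\section{Regularity of the average path length}\label{sec:average}

\subsection{Plan of the proof of Theorem~\ref{thm:toll}}

We use two propositions. The first says that the remainder in the mean is
Lipschitz. The second does not involve trees.

\begin{prop}\label{prop:lip}
The sequence $f(n):=a(n)-\mu^{-1}n\ln n$, $n\ge0$, has bounded increments.
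\end{prop}

\begin{prop}\label{prop:cd}
Let $q:(0,\infty)\to\mathbb R$ be bounded and measurable. If
$\E[q(x\Delta)]-q(x)\to0$ as $x\to\infty$, then also
$\E[(q(x\Delta)-q(x))^2]\to0$.
\end{prop}

They are proved in Sections~\ref{sec:lip} and~\ref{sec:cd}. We first deduce the
theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:toll}]
Extend $f$ to $[0,\infty)$ by linear interpolation. It is Lipschitz by
Proposition~\ref{prop:lip}, and $f(0)=0$. So $q(x):=f(x)/x$ is bounded and
continuous on $(0,\infty)$. Since $\sum_in_i=n-s_0$,
\[
C_n=1+\frac1\mu\sum_i\frac{n_i}n\ln\frac{n_i}n
+\frac1n\Bigl(\sum_if(n_i)-f(n)\Bigr)-\frac{s_0}n\Bigl(1+\frac{\ln n}\mu\Bigr).
\]
Each term is bounded, which gives the constant $K$.

Now replace $n_i$ by $nV_i$ in this formula. The function $f$ is Lipschitz, and
$x\ln x$ is $\frac12$-H\"older on $[0,1]$ because its derivative is square
integrable. So \eqref{eq:lln} and Jensen's inequality give
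\begin{equation}\label{eq:toll}
C_n=C(\V)+\sum_{i:V_i>0}V_i\bigl(q(nV_i)-q(n)\bigr)+\varepsilon_n,
\qquad\E|\varepsilon_n|=O(n^{-1/4}).
\end{equation}
Let $r(x)=\E[q(x\Delta)]-q(x)$. Both $C_n$ and $C(\V)$ are centered, so taking
expectations in \eqref{eq:toll} shows that $r(n)=O(n^{-1/4})$. The function
$xr(x)=\E\sum_if(xV_i)-f(x)$ is Lipschitz, so the estimate extends to real
arguments:
\begin{equation}\label{eq:r}
r(x)=O(x^{-1/4}),\qquad x\to\infty .
\end{equation}
Thus Proposition~\ref{prop:cd} applies, and \eqref{eq:toll} yields
\[
\E|C_n-C(\V)|\le\E|q(n\Delta)-q(n)|+\E|\varepsilon_n|\to0.\qedhere
\]
\end{proof}

\subsection{The cost of one insertion: Proof of Proposition~\ref{prop:lip}}
\label{sec:lip}

Let $g(n)=a(n+1)-a(n)$. In \cite[Lemma~4.6]{BH} the bound $g(n)=O(\ln n)$ is
deduced from results on the height. We use an exact recurrence instead, and
show that
\[
w(n):=g(n)-\mu^{-1}\ln(n+1)
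\]
is bounded. This is enough, since $(n+1)\ln(n+1)-n\ln n=\ln(n+1)+O(1)$.
Following a size-biased branch \cite{De,Br,Mu} and comparing a recurrence with
explicit approximate solutions (as in \cite{AP}, for example) are both familiar
devices. Here we apply them to the increments of $a$.

Let $n>s$ and $m=n-s_0-bs_1\ge0$. Passing from $n$ to $n+1$ items uses one more
trial at the root. If its outcome is $J$, then $n_J$ increases by one and the
other $n_i$ do not change. Subtracting two instances of \eqref{eq:rec}, we
obtain
\begin{equation}\label{eq:g}
g(n)=1+\E[g(N)],\qquad N:=n_J\le n .
\end{equation}
We may take $\Delta=V_J$. Given $\Delta$, the variable $N$ is then distributed
as $s_1+\Bin(m,\Delta)$.

The logarithm nearly solves \eqref{eq:g}. Indeed,
\[
\E\Bigl[\frac1{1+N}\Bigm|\Delta\Bigr]
\le\sum_{j=0}^m\binom mj\frac{\Delta^j(1-\Delta)^{m-j}}{j+1}
=\frac{1-(1-\Delta)^{m+1}}{(m+1)\Delta}\le\frac1{(m+1)\Delta}.
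\]
Jensen's inequality, applied once to $1/(1+N)$ and once to $1+N$, now gives
\[
\ln\bigl((m+1)\Delta\bigr)\le\E[\ln(1+N)\mid\Delta]\le\ln(1+s_1+m\Delta)
\le\ln\bigl((m+1)\Delta\bigr)+\frac{1+s_1}{(m+1)\Delta}.
\]
Take expectations, using \eqref{eq:delta} and the fact that $n-m$ is constant.
The result is $\E[\ln(1+N)]=\ln(n+1)-\mu+O(1/n)$. By \eqref{eq:g}, there is
therefore a constant $B$ such that
\begin{equation}\label{eq:w}
|\E[w(N)]-w(n)|\le B/n,\qquad n>s .
\end{equation}

The function $1/(1+n)$ absorbs this error. We have
$n-\E[N]=(1-\rho)m+s_0+(b-1)s_1\ge(1-\rho)n/2$. Since $N\le n$, it follows that
\begin{equation}\label{eq:drift}
\E\Bigl[\frac1{1+N}\Bigr]-\frac1{1+n}\ge\frac{n-\E[N]}{(1+n)^2}\ge\frac{1-\rho}{8n}.
\end{equation}
Fix $A>8B/(1-\rho)$ and let $h(n)=\pm w(n)+A/(1+n)$, with either sign. By
\eqref{eq:w} and \eqref{eq:drift},
\[
h(n)<\E[h(N)]\le\max_{j\le n}h(j)\qquad\text{for every }n>s .
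\]
So $h(n)<\max_{j<n}h(j)$ for $n>s$, and by induction $h$ never exceeds
$\max_{j\le s}h(j)$. Using both signs, we get
$|w(n)|\le A+\max_{j\le s}|w(j)|$ for all $n$. \qed

\subsection{From averages to mean squares: Proof of Proposition~\ref{prop:cd}}
\label{sec:cd}

The proposition is an asymptotic form of the theorem of Choquet and Deny
\cite{CD}, which also underlies Feller's proof of the renewal theorem
\cite[Chapter~XI]{Fe}. The argument below is a finite version of the classical
proof of the Choquet--Deny theorem by symmetry. Bessel's inequality, in the
form of H\'ajek's projection \cite{Ha}, replaces the zero--one law of Hewitt and
Savage \cite{HS}.

Let $\Delta_1,\Delta_2,\dots$ be independent copies of $\Delta$, and put
$q_k(x)=\E[q(x\Delta_1\cdots\Delta_k)]$, with $q_0=q$. By assumption, the bounded
function $r=q_1-q$ tends to $0$ at infinity. For each fixed $k$, bounded
convergence therefore gives
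\begin{equation}\label{eq:qk}
q_k(x)-q(x)=\sum_{j=0}^{k-1}\E[r(x\Delta_1\cdots\Delta_j)]\to0,\qquad x\to\infty .
\end{equation}
Fix $k\ge1$. Let $Z=q(x\Delta_1\cdots\Delta_k)$ and, for $1\le j\le k$,
\[
Z_j=\E[Z\mid\Delta_j]-\E[Z]=q_{k-1}(x\Delta_j)-q_k(x).
\]
The $Z_j$ are independent, identically distributed and centered, and
$\E[ZZ_j]=\E[Z_j^2]$. Hence
\[
0\le\E\Bigl[\Bigl(Z-\sum_{j=1}^kZ_j\Bigr)^2\Bigr]=\E[Z^2]-k\E[Z_1^2],
\]
so that $\E[Z_1^2]\le\|q\|_\infty^2/k$ for all $x$. By \eqref{eq:qk} and bounded
convergence, the difference between $Z_1$ and $q(x\Delta_1)-q(x)$ tends to $0$
in $L^2$ as $x\to\infty$. Consequently
\[
\limsup_{x\to\infty}\E[(q(x\Delta)-q(x))^2]\le\|q\|_\infty^2/k ,
\]
and $k$ is arbitrary. \qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\section{An extension and concluding remarks}\label{sec:ext}

We never had to decide whether $q(n)$ converges, which is why the arithmetic of
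$\ln\Delta$ played no role. If the second term of the mean is wanted for its own
sake, it follows from \eqref{eq:r} by one application of the renewal theorem.
This recovers Theorem~3.1 of \cite{BH}. Let $d$ be the largest positive number
such that $\ln\Delta\in d\mathbb Z$ almost surely, with $d=0$ if there is none.

\begin{cor}
We have $a(n)=\mu^{-1}n\ln n+n\varpi(\ln n)+o(n)$, where $\varpi$ is constant if
$d=0$, and continuous and $d$-periodic if $d>0$.
\end{cor}

\begin{proof}
Let $R_k=-\ln(\Delta_1\cdots\Delta_k)$, a random walk with nonnegative steps of
mean $\mu$. The renewal theorem \cite[Section~XI.1]{Fe} states the following. If
$d=0$, then $\sum_{k\ge0}\E[z(t-R_k)]\to\mu^{-1}\int z$ as $t\to\infty$, for every
directly Riemann integrable $z$ that vanishes on $(-\infty,0)$. If $d>0$, then
$u_j:=\sum_{k\ge0}\Prob(R_k=jd)\to d/\mu$ as $j\to\infty$. (Steps equal to $0$ are
harmless. Conditioning them away multiplies both the renewal measure and
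$1/\mu$ by $1-p$.)

Since $f(0)=f(1)=0$, the functions $q$ and $r$ from the proof of
Theorem~\ref{thm:toll} vanish on $(0,1]$. So $z(t):=-r(e^t)$ vanishes for
$t\le0$. It is continuous, and it is $O(e^{-t/4})$ by \eqref{eq:r}, hence
directly Riemann integrable. For fixed $x$ we have $q_k(x)\to0$ as
$k\to\infty$, because $R_k\to\infty$ almost surely. The identity in
\eqref{eq:qk} thus gives
\[
q(e^t)=\sum_{k\ge0}\E[z(t-R_k)].
\]
If $d=0$, this converges to the constant $\mu^{-1}\int z$. If $d>0$, put
$\varpi(t)=(d/\mu)\sum_{j\in\mathbb Z}z(t-jd)$. The series converges locally
uniformly, so $\varpi$ is continuous and $d$-periodic. Moreover,
\[
q(e^t)-\varpi(t)=\sum_{j\le t/d}\Bigl(u_j-\frac d\mu\Bigr)z(t-jd)\to0,
\qquad t\to\infty,
\]
since $(u_j)_{j\in\mathbb Z}$ is bounded, $u_j\to d/\mu$, and $z$ decays
exponentially.
\end{proof}

Finally, Proposition~\ref{prop:cd} uses nothing about $\Delta$ except that it is
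positive. It may therefore be useful for other divide-and-conquer recurrences
whose mean is known only up to an error of the same order as the fluctuations.

\end{document}
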